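# More matroids: a power improvement of Welsh's inequality and a lower bound beyond Knuth–Graham–Sloane

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f_n$ be the number of non-isomorphic matroids on $n$ elements. Crapo and Schmitt, and independently Lemos, proved Welsh's conjecture that $f_{n+m}\ge f_nf_m$. We prove that $f_{n+m}\ge (f_nf_m)^{1.41}$ whenever $n,m\ge1$ and $n+m$ is large. We also prove that $\log_2 f_n\ge \frac{1.03}{n}\binom n{\lfloor n/2\rfloor}$ for all large $n$. This improves the leading constant 1 given by the 1980 construction of Graham and Sloane. The proof also yields constant-factor improvements for constant-weight codes of distance 4 and for codes correcting one asymmetric error.

## 1. Introduction

Throughout, $\log=\log_2$ and
$$b_n=\frac1n\binom n{\lfloor n/2\rfloor}=\Theta(2^nn^{-3/2}).$$
Let $m_n$ and $s_n$ count the matroids and the sparse paving matroids on $\{1,\dots,n\}$. Then $m_n/n!\le f_n\le m_n$.

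Write $|x|$ for the weight of a binary word $x$. Let $J_n$ be the graph on $\{0,1\}^n$ in which two words are adjacent if they have equal weight and Hamming distance 2. Its weight-$r$ layer is the Johnson graph $J(n,r)$, and complementation gives $J(n,r)\cong J(n,n-r)$. We identify words with subsets. Colourings are proper, and $i(G)$ is the number of stable sets of a graph $G$.

### Previous results

Welsh [17] conjectured that
$$f_{n+m}\ge f_nf_m. \tag{1}$$
Crapo and Schmitt [6] proved this by introducing the free product, and Lemos [11] proved it independently. Crapo and Schmitt [7] later proved unique factorization for the free product.

The best known asymptotic bounds are
$$b_n\le \log s_n\le\log m_n\le(2+o(1))b_n. \tag{2}$$
The lower bound combines Knuth's argument [10] with the $n$-colouring $x\mapsto\sum_j jx_j \bmod n$ of $J_n$, due to Graham and Sloane [9]; see [13]. The upper bound is due to Bansal, Pendavingh and van der Pol [1]. Pendavingh and van der Pol [14] proved that
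$$\log m_n=(1+o(1))\log s_n. \tag{3}$$

To my knowledge, neither constant in (2) has been improved. The gap between them is a factor of 2, and $b_{n+1}/b_n\to2$. So (2) gives only $f_{n+1}\ge f_n^{1-o(1)}$, and does not permit any uniform exponent larger than 1 in (1).

### New results

**Theorem 1.** Let $\theta=2/(3-\log 3)=1.4133\ldots$. Uniformly over $n,m\ge1$, as $n+m\to\infty$,
$$f_{n+m}\ge(f_nf_m)^{\theta-o(1)}.$$

A largeness assumption is necessary, since $f_2=f_1^2$. By (2), the exponent cannot exceed 2.

**Theorem 2.** For all sufficiently large $n$,
$$\log f_n\ge 1.03\,b_n.$$
The same bound holds for the number of non-isomorphic sparse paving matroids of rank $\lfloor n/2\rfloor$.

Theorem 2 follows from a colouring theorem.

**Theorem 3.** Fix $A>0$. For all sufficiently large $n$, one can delete at most $n^{-A}2^n$ vertices of $J_n$ and colour the rest with at most $n/1.0301$ colours. Moreover, coloured words at Hamming distance 1 can be required to have different colours.

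**Corollary 4.** For all sufficiently large $n$, there exist:

1. a binary code of length $n$, constant weight $\lfloor n/2\rfloor$ and minimum distance at least 4, with at least $1.03\,b_n$ words;
2. a binary code of length $n$ correcting one asymmetric error, with at least $1.03\cdot2^n/n$ words.

The classical lower bounds are $b_n$ [9] and $2^n/(n+1)$ [16], respectively. I do not claim that the constants $\theta$ and $1.03$ are optimal.

To prove Theorem 3, we first colour all but six vertices of $J_{24}$ with 23 colours. A direct product of many copies would leave almost every vertex uncoloured. We therefore use a modified product that tolerates one exceptional block at a small cost in colours. Iterating it makes the exceptional set negligible and preserves most of the saving. Theorem 1 has a separate proof, in Section 5.

### Quoted results

Besides (2) and (3), we use the following.

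**(F1)** For $0<r<n$, the stable sets of $J(n,r)$ are exactly the sets of non-bases of the rank-$r$ sparse paving matroids on $\{1,\dots,n\}$. This is essentially due to Piff and Welsh; see [1].

**(F2)** (Lu [12], Teirlinck [15].) If $v>7$ and $v\equiv1,3\pmod 6$, the triples of a $v$-set can be partitioned into $v-2$ Steiner triple systems. Taking $v=13,25$ and deleting a point gives
$$\chi(J(12,3))\le11,\qquad \chi(J(24,3))\le23.$$

**(F3)** ([1]; also [14, Theorem 1].) If $G$ is $d$-regular on $M$ vertices, with $d>0$ and least eigenvalue $-\lambda$, then
$$i(G)\le 2^{M\lambda/(d+\lambda)}\sum_{j\le\lceil\sigma M\rceil}\binom Mj,\qquad \sigma=\frac{\ln(d+1)}{d+\lambda}.$$
For $J(n,r)$ we have $d=r(n-r)$ and $\lambda=\min(r,n-r)$.

**(F4)** (Shearer's inequality [5].) Suppose every element of a finite set $V$ lies in at least $h$ of the subsets $U_1,\dots,U_\ell$. Then every $\mathcal F\subseteq2^V$ satisfies
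$$|\mathcal F|^h\le\prod_j|\{F\cap U_j:F\in\mathcal F\}|.$$

## 2. A colouring in dimension 24

Colourings of small Johnson graphs are studied in [3, 4, 8]. The splitting into two halves used below is the standard partitioning construction from that literature. I claim no novelty for Lemmas 5 and 6, but include proofs that can be checked by hand.

**Lemma 5.** $J(12,5)$ is 11-colourable.

*Proof.* Take the ground set $\mathbb F_{11}\cup\{\infty\}$. Let $\Gamma$ be the group of the 55 maps $x\mapsto ux+v$, where $u\in\{1,3,4,5,9\}$ is a nonzero square and $v\in\mathbb F_{11}$. These maps fix $\infty$. For this proof only, define

| | | |
|---|---|---|
| A = {0,1,8,9,10} | B = {2,4,5,6,8} | C = {2,3,4,5,7} |
| D = {0,1,2,3,9} | E = {4,5,6,7,10} | F = {0,1,2,7,10} |
| G = {0,6,7,9,10} | H = {1,2,3,5,6} | |
| Q = {1,3,4,5,9} | N = {2,6,7,8,10} | |
| R = {6,7,8,9,∞} | S = {4,5,7,8,∞} | T = {0,2,9,10,∞} |
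| U = {3,5,6,7,∞} | V = {0,1,2,5,∞} | W = {1,4,5,6,∞} |

Each row of the next table lists the eight 5-sets containing a given 4-set. They appear in increasing order of the added point, with $\infty$ last.

| 4-set | | | | | | | | |
|---|---|---|---|---|---|---|---|---|
| 0,1,2,3 | A+3 | C+9 | E+7 | 5B+4 | F+1 | D+0 | A+2 | R+5 |
| 0,1,2,4 | A+3 | H+10 | 9F+4 | N+5 | 4E+6 | B+7 | C+8 | T+2 |
| 0,1,2,5 | C+9 | H+10 | 5D+1 | 5H+8 | 4B+3 | 4F+5 | E+6 | V+0 |
| 0,1,2,8 | F+1 | 4E+6 | 4B+3 | 5G+0 | 5C+9 | G+2 | D+10 | W+7 |
| 0,1,2,9 | D+0 | B+7 | 4F+5 | Q+8 | 9E+10 | G+2 | A+1 | U+6 |
| 0,1,3,4 | A+3 | G+5 | 3H+8 | 4C+6 | 4D+0 | 3G+4 | H+9 | S+7 |
| 0,1,2,∞ | R+5 | T+2 | V+0 | 5U+9 | 5T+1 | W+7 | U+6 | R+4 |
| 0,1,3,∞ | R+5 | S+7 | 9W+2 | 3T+6 | 4V+3 | 3V+8 | 3S+10 | T+1 |
| 0,2,3,∞ | R+5 | U+8 | 3S+1 | 3W+10 | 4W+9 | 3U+4 | 9V+2 | S+6 |

We first check that the rows represent all $\Gamma$-orbits of 4-sets. A non-identity element of $\Gamma$ has cycle type $(11)$ or $(1,5,5)$ on $\mathbb F_{11}$, so it fixes no triple. Hence the triples of $\mathbb F_{11}$ form $165/55=3$ orbits.

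For a triple with mean $\bar x$, the quadratic character of $\sum(x-\bar x)^3$ is $\Gamma$-invariant. For $\{0,1,2\}$, $\{0,1,3\}$ and $\{0,2,3\}$, this sum is $0$, $1$ and $-1$, respectively. Since $-1$ is a non-square, the last three rows represent all 4-sets containing $\infty$.

It follows that every 5-set containing $\infty$ is equivalent to one of R, S, T, U, V, W. The last column then shows that the first six rows represent all 4-subsets of $\mathbb F_{11}$.

Consequently every 5-set has the form $uX+v$, with $X$ one of the sixteen named sets. The multipliers $u$ fix Q and N, so for these two sets we take $u=1$. This leaves
$$14\cdot55+2\cdot11=792=\binom{12}5$$
expressions. Each 5-set therefore has exactly one.

Give $uX+v$ the colour $v$. An element $g\in\Gamma$ takes sets of colour $v$ to sets of colour $g(v)$. In each row of the table, the eight colours are distinct. Thus any two 5-sets with a common 4-subset have different colours. ∎

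Split a word of length $2h$ into two halves. The *cell* $(i,j)$ consists of the words whose halves have weights $i$ and $j$. It induces the Cartesian product of $J(h,i)$ and $J(h,j)$. If both factors are $q$-colourable, so is the cell: add the two colours modulo $q$. Every edge between different cells joins some cell $(i,j)$ to the cell $(i+1,j-1)$.

**Lemma 6.** $J(12,r)$ is 11-colourable for every $r\notin\{1,11\}$.

*Proof.* The cases $r=3,9$ follow from (F2), and $r=5,7$ from Lemma 5.

For even $r$, split the words into halves of length 6. Each cell $(i,j)$ has $i\equiv j\pmod2$. Every $J(6,i)$ is 6-colourable. For even $i$ it is 5-colourable, because $K_6$ has a 1-factorization. Use five colours on the even cells and six other colours on the odd cells. ∎

**Proposition 7.** Deleting six suitable vertices from $J_{24}$ leaves a 23-colourable graph.

*Proof.* Colour the layers of weights 3 and 21 using (F2). In all other layers, split the words into halves of length 12. Call a cell $(i,j)$ *heavy* if $i$ or $j$ belongs to $\{1,11\}$. Heavy cells are 12-colourable, and the others are 11-colourable by Lemma 6.

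Take disjoint palettes $P_0,P_1$ of 11 colours each, and one further colour $*$. Colour the cell $(i,j)$ from $P_{i\bmod2}$, allowing $*$ as well if the cell is heavy. A monochromatic edge must then join two vertices of colour $*$ in adjacent heavy cells.

The adjacent pairs of heavy cells are
$$\{(a,b+1),(a+1,b)\}\quad\text{and}\quad\{(a-1,b),(a,b-1)\},\qquad a,b\in\{1,11\}.$$
Two of these eight pairs lie in layers 3 and 21, which were coloured separately. Each of the other six contains one of the cells
$$(0,1),\ (0,11),\ (11,0),\ (1,12),\ (12,1),\ (11,12).$$
Each listed cell is a copy of $K_{12}$, so it has exactly one vertex of colour $*$. Delete these six vertices. ∎

## 3. Shrinking the exceptional set

A *cylinder of width $w$* in $\{0,1\}^n$ is obtained by prescribing $w$ coordinates. Its measure is $2^{-w}$. Call a set *$(t,\mu)$-small* if it is a union of cylinders of width at most $t$ whose measures sum to at most $\mu$. Such a set has at most $\mu2^n$ elements.

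The first lemma colours most of the exceptional set with a second palette.

**Lemma 8.** Suppose $B$ is $(t,\mu)$-small, $J_n-B$ is $q$-colourable, and $t^2\le n$. Then there is a $(2t,3\mu^2)$-small set $B^*\subseteq B$ such that $J_n[B\setminus B^*]$ is $q$-colourable.

*Proof.* Let $\pi$ be a uniformly random permutation of the coordinates. Consider two cylinders $C,C'$, possibly equal, in the given representation of $B$. Let $I,I'$ be their sets of prescribed coordinates.

The intersection $C\cap\pi C'$ is either empty or a cylinder of width at most $2t$ and measure $2^{-|I|-|I'|}2^{|I\cap\pi I'|}$. Also,
$$\mathbb E\,2^{|I\cap\pi I'|}=\sum_{Z\subseteq I}\Pr(Z\subseteq\pi I')\le\sum_{Z\subseteq I}(t/n)^{|Z|}\le e^{t^2/n}<3.$$
Summing over all pairs $C,C'$ shows that $B^*=B\cap\pi B$ is $(2t,3\mu^2)$-small for some $\pi$.

The set $B\setminus B^*$ avoids $\pi B$, and $J_n-\pi B\cong J_n-B$ is $q$-colourable. ∎

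The next lemma is the main step. It combines $K$ blocks, each using two palettes, at a total cost of only $K+1$ palettes. The colouring resembles classical concatenation with a Hamming code. The essential modification is that membership of the exceptional set is added to each block's parity bit.

**Lemma 9.** Let $B^*\subseteq B\subseteq\{0,1\}^n$, where $B$ is $(t,\mu)$-small and $B^*$ is $(2t,\nu)$-small. Suppose that $J_n-B$ and $J_n[B\setminus B^*]$ are both $q$-colourable. Let $K=2^a-1$, where $a$ is a positive integer, and put
$$\mu'=\binom K2(t+1)\mu^2+K\nu.$$
Then there is a $(2t,\mu')$-small set $B'\subseteq\{0,1\}^{Kn}$ such that $J_{Kn}-B'$ is $(K+1)q$-colourable.

*Proof.* Let $s$ be the indicator function of $B$. Choose a map
$$c:\{0,1\}^n\setminus B^*\to\mathbb Z_q$$
whose restrictions to the complement of $B$ and to $B\setminus B^*$ are both colourings.

Let $B^+$ be the set of words at Hamming distance at most 1 from $B$. The corresponding neighbourhood of a cylinder of width $w$ is a union of $w+1$ cylinders of width $w$. Hence $B^+$ is $(t,(t+1)\mu)$-small.

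Write a word of length $Kn$ as $x=(x_1,\dots,x_K)$, with blocks of length $n$. Define
$$B'=\bigcup_j\{x:x_j\in B^*\}\ \cup\ \bigcup_{i<j}\{x:x_i\in B,\ x_j\in B^+\}.$$
Taking products of cylinders shows that $B'$ is $(2t,\mu')$-small.

Let $\beta_1,\dots,\beta_K$ be the nonzero vectors of $\mathbb F_2^a$. For $x\notin B'$, set
$$c'(x)=\left(\sum_jc(x_j),\ \sum_j\bigl(|x_j|+s(x_j)\bigr)\beta_j\right)\in\mathbb Z_q\times\mathbb F_2^a.$$
Let $x,y\notin B'$ be adjacent. We show that $c'(x)\ne c'(y)$.

*Case 1: they differ only in block $j$.* Then $x_j$ and $y_j$ are adjacent in $J_n$. If $s(x_j)=s(y_j)$, the first components of their colours differ. Otherwise the second components differ by $\beta_j\ne0$.

*Case 2: they differ in blocks $i<j$.* In each of these blocks exactly one bit changes, so the parity of the weight changes. The second components of the colours therefore differ by $\varepsilon_i\beta_i+\varepsilon_j\beta_j$, where $\varepsilon_\ell=1$ if $s(x_\ell)=s(y_\ell)$, and $\varepsilon_\ell=0$ otherwise.

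The vectors $\beta_i,\beta_j$ are linearly independent. So this difference vanishes only if $s$ changes in both blocks. In that event, one of $x_i,y_i$ lies in $B$, and both $x_j,y_j$ lie in $B^+$. Then one of $x,y$ lies in $B'$, a contradiction. ∎

We now iterate. Set
$$a_0=7,\qquad a_1=a_2=9,\qquad a_k=k+8\quad(k\ge3),$$
and put $K_k=2^{a_k}-1$ and $t_k=24\cdot2^k$. Starting from $n_0=24$, $q_0=23$ and $z_0=16.76$, define
$$n_{k+1}=K_kn_k,\qquad q_{k+1}=(K_k+1)q_k,\qquad z_{k+1}=2(z_k-a_k).$$
Finally, let
$$\mu_k=\frac{2^{-z_k}}{25\cdot2^k}.$$

**Proposition 10.** For every $k\ge0$ there is a $(t_k,\mu_k)$-small set $B_k$ such that $J_{n_k}-B_k$ is $q_k$-colourable. Moreover,
$$n_k/q_k>1.0302,\qquad \log n_k=O(k^2+1),\qquad \mu_k\le2^{-2^k/100}.$$

*Proof.* For $k=0$, use Proposition 7. Its six vertices are cylinders of width 24, and $6\cdot2^{-24}\le\mu_0$ because $150<2^{7.24}$.

Given $B_k$, apply Lemma 9 with $\nu=3\mu_k^2$. When $k=0$, we may take $B^*=\varnothing$, since six vertices can be coloured with 23 colours. When $k\ge1$, use Lemma 8. Its hypothesis holds because $t_1^2=2304\le3048=n_1$, and $t_k^2/n_k$ is decreasing.

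The resulting cylinders have width at most $t_{k+1}$. Since $6\le t_k+1\le25\cdot2^k$, their total measure is at most
$$\left(\binom{K_k}2(t_k+1)+3K_k\right)\mu_k^2
\le\tfrac12K_k^2(t_k+1)\mu_k^2
\le\frac{2^{2a_k-2z_k}}{25\cdot2^{k+1}}=\mu_{k+1}.$$
This completes the induction.

We have $z_1=19.52$, $z_2=21.04$ and $z_3=24.08$. By induction,
$$z_k=2k+18+2^k/100\qquad(k\ge3).$$
This gives the bound on $\mu_k$. The bound on $\log n_k$ follows from $a_k=O(k+1)$.

Finally,
$$\sum_{k\ge0}2^{-a_k}=\frac1{128}+\frac2{512}+\frac1{1024}=\frac{13}{1024},$$
so
$$\frac{n_k}{q_k}=\frac{24}{23}\prod_{j<k}(1-2^{-a_j})\ge\frac{24}{23}\cdot\frac{1011}{1024}>1.0302.\qquad∎$$

## 4. The lower bounds

**Proof of Theorem 3.** For large $n$, choose $k$ with $n_k^2\le n<n_{k+1}^2$, and put $\ell=\lceil n/n_k\rceil$. Let $c$ be a colouring of $J_{n_k}-B_k$ with values in $\mathbb Z_{q_k}$.

Consider words $x=(x_1,\dots,x_\ell)$ with blocks of length $n_k$. If no block lies in $B_k$, assign the colour
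$$\left(\sum_jc(x_j),\ \sum_jj|x_j|\right)\in\mathbb Z_{q_k}\times\mathbb Z_{\ell+1}.$$
Among these words:

- moving a 1 within a block changes the first component;
- moving a 1 from block $i$ to a different block $j$ changes the second component by $j-i\ne0$;
- flipping one bit in block $j$ changes the second component by $\pm j\ne0$.

Thus the colouring has both required separation properties. For large $n$, the number of colours is
$$(\ell+1)q_k\le\frac{n+2n_k}{1.0302}\le\frac{n+2\sqrt n}{1.0302}\le\frac n{1.0301}.$$

The proportion of uncoloured words is at most $\ell\mu_k\le n2^{-2^k/100}$. Since $\log n=O(k^2)$ and $k\to\infty$, this is at most $n^{-A}$ for large $n$.

By averaging, we can fix the last $\ell n_k-n$ coordinates without increasing the uncoloured proportion. Restricting to these words gives the required colouring in dimension $n$. ∎

**Proof of Theorem 2 and Corollary 4.** Apply Theorem 3 with $A=1$. The middle layer has $\Theta(2^n/\sqrt n)$ vertices, so all but an $o(1)$ proportion of it is coloured. Some colour class therefore gives a stable set $I$ of $J(n,\lfloor n/2\rfloor)$ with
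$$|I|\ge(1.0301-o(1))b_n.$$
This proves part 1 of Corollary 4.

By (F1), the subsets of $I$ define $2^{|I|}$ distinct sparse paving matroids. They represent at least $2^{|I|}/n!$ isomorphism classes. Since $\log n!=o(b_n)$, Theorem 2 follows.

A code corrects one asymmetric error $1\to0$ precisely when no two codewords have distance 1, or have equal weight and distance 2. Every colour class in the whole cube is therefore such a code. The largest has at least $(1.0301-o(1))2^n/n$ words, which proves part 2. ∎

## 5. The power improvement of Welsh's inequality

We build sparse paving matroids on $n+1$ elements by gluing stable sets from two consecutive layers of $J_n$. Two standard inequalities control the number of compatible pairs. Shearer's inequality was previously applied to matroid counting in [2].

**Lemma 11.** If $G$ is vertex-transitive with vertex set $V$, and $U\subseteq V$, then
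$$\log i(G[U])\ge\frac{|U|}{|V|}\log i(G).$$

*Proof.* Apply (F4) to the stable sets of $G$ and the sets $gU$, for $g\in\operatorname{Aut}G$. Each vertex is covered $|\operatorname{Aut}G|\,|U|/|V|$ times, and each family of traces has $i(G[U])$ members. ∎

**Lemma 12.** Let $\mathcal F$ be a family of subsets of a finite set, closed under taking subsets. For $0<z\le1$,
$$\sum_{I\in\mathcal F}z^{|I|}\ge|\mathcal F|^{\log(1+z)}.$$

*Proof.* Put $\kappa=\log(1+z)\in(0,1]$ and induct on the size of the ground set. The case of an empty ground set is immediate.

Fix an element $e$. Suppose $x$ members of $\mathcal F$ avoid $e$ and $y$ contain it. Closure under subsets gives $x\ge y$. Apply the induction hypothesis to the first family, and to the second with $e$ removed. The sum is then at least $x^\kappa+zy^\kappa$. By concavity,
$$(x+y)^\kappa-x^\kappa\le(2y)^\kappa-y^\kappa=zy^\kappa.\qquad∎$$

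Write $L(n,r)=\log i(J(n,r))$.

**Proposition 13.** Let $0<r<n$ and $u=(n-r+1)L(n,r)/\binom nr$. Then
$$L(n+1,r)\ge\frac{L(n,r)}{1-\frac r{n+1}\log(1+2^{-u})}.$$

*Proof.* Partition the vertices of $J(n+1,r)$ into those containing $n+1$ and those avoiding it. These parts induce $J(n,r-1)$ and $J(n,r)$, respectively. Each vertex in the first part has $n-r+1$ neighbours in the second.

Fix a stable set $I$ in the first part. It excludes at most $(n-r+1)|I|$ vertices of the second. By Lemma 11, at least $2^{L(n,r)-u|I|}$ stable sets in the second part are compatible with $I$.

Sum over $I$ and apply Lemma 12 with $z=2^{-u}$. This gives
$$L(n+1,r)\ge L(n,r)+\log(1+2^{-u})\,L(n,r-1).$$
The first part contains a proportion $r/(n+1)$ of the vertices of $J(n+1,r)$. So Lemma 11 also gives
$$L(n,r-1)\ge\frac r{n+1}L(n+1,r).$$
Substitute and rearrange. ∎

**Proof of Theorem 1.** Let $L_n=\max_{0<r<n}L(n,r)$. By (F1),
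$$2^{L_n}\le s_n\le(n+1)2^{L_n}.$$
Together with (2), (3) and $m_n/n!\le f_n\le m_n$, this yields
$$\log f_n=(1+o(1))L_n=\Theta(b_n). \tag{4}$$

By complementation, we may choose $r\ge n/2$ with $L(n,r)=L_n$. Since $\binom nr\ge L_n=\Omega(2^nn^{-3/2})$, we have $r=(\frac12+o(1))n$.

In (F3), we therefore have $\lambda/(d+\lambda)=1/(r+1)$ and $\sigma=\Theta(n^{-2}\log n)$. The estimate $\sum_{j\le h}\binom Mj\le(eM/h)^h$ gives
$$L(n,r)\le\left(\frac1{r+1}+O\!\left(\frac{\log^2n}{n^2}\right)\right)\binom nr.$$
Thus $u\le1+o(1)$ in Proposition 13, and
$$L_{n+1}\ge\frac{L_n}{1-\frac12\log\frac32+o(1)}=(\theta-o(1))L_n.$$
By (4),
$$\log f_{n+1}\ge(\theta-o(1))\log f_n. \tag{5}$$

Now let $n\ge m\ge1$ and $N=n+m$. The sequence $(f_j)$ is nondecreasing, as one sees by adjoining a loop. Hence, by (4),
$$\log(f_nf_m)\le\log f_{N-1}+\log f_{\lfloor N/2\rfloor}=(1+o(1))\log f_{N-1},$$
where the error term depends only on $N$. Combining this with (5) proves the theorem. ∎
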